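\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\|\widehat{#1}\|_{\ell^\infty}}

\begin{document}
\title[On the Fourier coefficients]{On the Fourier coefficients of powers\\ of an arbitrary Blaschke product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier coefficients, Blaschke products, inner functions, bounded mean oscillation.}
\subjclass[2020]{30J10, 30J05, 42A16.}

\begin{abstract}
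For every Blaschke product $B$ other than a monomial, finite or infinite, we prove that the series $\sum_n n^{-1}\nrm{B^n}$ converges. In particular, $\nrm{B^n}$ is never of order $1/\log n$. The result is sharp: a convex sequence $(a_n)$ is the order of $\nrm{B^n}$ for some such $B$ if and only if $\sum_n a_n/n<\infty$ and $a_n^{1/n}\to1$. For products of degree $m$ we obtain a uniform estimate with the optimal exponent $1/(2m+1)$. This answers the two questions left open by Borichev, Fouchet and Zarouf.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Blaschke product in the unit disk $\D$, finite or infinite, and let $\widehat{B^n}(k)$ be the Fourier coefficients of its $n^{\rm th}$ power on the unit circle $\T$. We are interested in the size, for large $n$, of
\[
\nrm{B^n}=\sup_{k\ge0}|\widehat{B^n}(k)|.
\]
This quantity equals $1$ for the monomials $cz^p$, $|c|=1$, and it does not change when $B$ is multiplied by a monomial. So we may assume that $0<|B(0)|<1$. We write $f\lesssim g$ if $f/g$ is bounded, and $f\asymp g$ if $g/f$ is bounded as well.

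The subject goes back to J.-P.~Kahane \cite{Kah}, who estimated the $\ell^1$-norm in the case of one Blaschke factor $b_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$. For $\lambda\ne0$, the order of every $\ell^p$-norm, $p\ge1$, was found by O.~Szehr and R.~Zarouf \cite{SZ}; in particular,
\begin{equation}\label{eq:factor}
\nrm{b_\lambda^n}\asymp n^{-1/3}.
\end{equation}
For finite Blaschke products, the range $1\le p\le2$ is covered by \cite{BS}. The case $p=\infty$ is the main theorem of A.~Borichev, K.~Fouchet and R.~Zarouf \cite{BFZ}: there is an integer $N=N(B)\ge3$ such that
\begin{equation}\label{eq:BFZ}
\nrm{B^n}\asymp n^{-1/N}.
\end{equation}
Recently S.~Charpentier, N.~Espoullier and R.~Zarouf \cite[Theorem 2.4]{CEZ} obtained an upper estimate which is uniform over compact families of products of a fixed degree, with an unspecified exponent. Related estimates and their applications to composition operators can be found in \cite{CZ}. All these results concern functions which are analytic across $\T$.

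Every $N\ge3$ occurs in \eqref{eq:BFZ}, so one may expect infinite products to give much slower decay. Two questions are asked in \cite[Section 2]{BFZ}. Is there an infinite Blaschke product with $\nrm{B^n}\asymp1/\log(n+1)$? What is the smallest degree for which a given $N$ occurs?

We show that the answer to the first question is negative, because every non-monomial inner function $B$ satisfies
\begin{equation}\label{eq:intro}
\sum_{n\ge1}\frac{\nrm{B^n}}{n}<\infty .
\end{equation}
Together with the elementary relation $\nrm{B^n}^{1/n}\to1$, this is the only restriction on convex rates of decay. For instance, the rates $(\log n)^{-1-\alpha}$ and $n^{-\alpha}$ occur for all $\alpha>0$, and so does $e^{-n/\log n}$. The answer to the second question is $\lfloor N/2\rfloor$.

The proof of \eqref{eq:intro} does not use the stationary phase method. As in W.~T.~Gowers \cite{Gow}, we control the largest Fourier coefficient by a count of additive quadruples. We then combine a linearity test of Blum--Luby--Rubinfeld type \cite{BLR}, the stability argument of D.~H.~Hyers \cite{Hy}, and the stopping time of F.~John and L.~Nirenberg \cite{JN}. Analyticity enters through the positivity of a real part on the boundary, as in the rigidity theorem of D.~Burns and S.~Krantz \cite{BK}. Additive combinatorics has been applied before to the $\ell^1$-norms of powers of unimodular functions; see \cite{Leb,KS,San}. Our examples are obtained by adding perturbations of higher and higher frequency, in the spirit of A.~B.~Aleksandrov's construction of inner functions \cite{Al}.

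\subsection*{Outline of the paper}
The results are stated in Section~\ref{sec:results}. In Section~\ref{sec:sum} we prove Theorem~\ref{thm:sum}, which is a quantitative form of \eqref{eq:intro}. In Section~\ref{sec:rates} we construct infinite Blaschke products with a prescribed rate of decay. Section~\ref{sec:finite} deals with products of a given degree.

\section{Notation and statement of our results}\label{sec:results}

The letters $C,c$ denote positive absolute constants which may change from line to line. Lebesgue measure in $\R^d$ is denoted by $|\cdot|$, and normalized Lebesgue measure on $\T$ by $\nu$. For an analytic function $\varphi:\D\to\D$ we set
\[
\kappa(\varphi)=|\varphi(0)|\,(1-|\varphi(0)|).
\]

\begin{thm}\label{thm:sum}
Let $\varphi:\D\to\D$ be analytic, with $\varphi(0)\ne0$. Then
\begin{equation}\label{eq:sum}
\sum_{n\ge1}\frac{\nrm{\varphi^n}}{n}\le C\log\frac1{\kappa(\varphi)} .
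\end{equation}
In particular, \eqref{eq:intro} holds for every non-monomial inner function, and no inner function $B$ satisfies $\nrm{B^n}\asymp1/\log(n+1)$.
\end{thm}

The dependence on $\varphi(0)$ is optimal. Indeed, for $\varphi=b_\lambda$ we have $|\widehat{\varphi^n}(0)|=|\lambda|^n$, and $|\widehat{\varphi^n}(n)|\ge1/2$ for $n\le(1-|\lambda|)/(4|\lambda|)$. The next theorem shows that the weight $1/n$ is optimal too.

\begin{thm}\label{thm:rates}
For a convex sequence $(a_n)_{n\ge1}$ of positive numbers, the following are equivalent.
\begin{enumerate}
\item[(i)] $\nrm{B^n}\asymp a_n$ for some non-monomial inner function $B$.
\item[(ii)] $\nrm{B^n}=(1+O(1/n))\,a_n$ for some infinite Blaschke product $B$.
\item[(iii)] $\sum_n a_n/n<\infty$ and $a_n^{1/n}\to1$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:mono}
Let $(a_n)$ be a nonincreasing sequence of positive numbers. There exists a non-monomial Blaschke product $B$ such that
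\begin{enumerate}
\item[(a)] $\nrm{B^n}\gtrsim a_n$, if and only if $\sum_n a_n/n<\infty$;
\item[(b)] $\nrm{B^n}\lesssim a_n$, if and only if $a_n^{1/n}\to1$.
\end{enumerate}
If $a_{2n}\gtrsim a_n$, then $\gtrsim$ can be replaced by $\asymp$ in {\rm(a)}.
\end{cor}

Some averaging over $n$ is unavoidable in Theorem~\ref{thm:sum}: in contrast with \eqref{eq:BFZ}, the norms need not tend to zero.

\begin{prop}\label{prop:limsup}
There is an infinite Blaschke product $B$ such that $\limsup_n\nrm{B^n}\ge2/e$.
\end{prop}

Now let $B$ be a non-monomial finite Blaschke product, and write $B(e^{i\theta})=e^{i\psi_B(\theta)}$ with continuous $\psi_B$. By \cite[Theorem 1]{BFZ}, relation \eqref{eq:BFZ} holds with $N(B)-2$ equal to the largest multiplicity of a real zero of $\psi_B''$.

\begin{thm}\label{thm:finite}
Let $m\ge1$. Every Blaschke product $B$ of degree $m$ with $B(0)\neq0$ satisfies
\begin{equation}\label{eq:finite}
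\nrm{B^n}\le C\bigl(\kappa(B)\,n\bigr)^{-1/(2m+1)},\qquad n\ge1 .
\end{equation}
The values taken by $N(B)$ on these products are exactly $3,4,\dots,2m+1$. Hence the smallest degree for which \eqref{eq:BFZ} holds with a given $N\ge3$ is $\lfloor N/2\rfloor$.
\end{thm}

Products of degree $m$ for which $\psi_B''$ has a zero of multiplicity $2m-1$ are known in signal processing as all-pass filters with maximally flat group delay; they go back to J.-P.~Thiran \cite{Th}.

\begin{rem}
(1) Some regularity of $(a_n)$ is needed in Theorem~\ref{thm:rates}. Let $a_n=n^{-1/3}$ for odd $n$ and $a_n=n^{-2}$ for even $n$, and suppose that (i) holds. Choose functions $u_n=c_n\bar z^{k_n}B^n$, $|c_n|=1$, whose means are equal to $\nrm{B^n}$. The sum of $u_n$ over odd $n\le L$ has mean $\gtrsim L^{2/3}$, whereas its $L^2$-norm is $\lesssim L^{1/2}$. This is impossible. We do not have a description of all the irregular sequences that occur.

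(2) We do not know whether $2/e$ is the best constant in Proposition~\ref{prop:limsup}.
\end{rem}

\section{Proof of Theorem \ref{thm:sum}}\label{sec:sum}

By Carath\'eodory's theorem \cite[Chapter I]{Gar}, $\varphi$ is a locally uniform limit of finite Blaschke products. By Fatou's lemma, it suffices to prove \eqref{eq:sum} for a finite Blaschke product $B$ with $\eta=|B(0)|\in(0,1)$. Throughout this section, $\kappa=\kappa(B)$ and $\delta=10^{-3}$.

We work with the function $\Theta(z)=B(e^{iz})$, $z=x+iy$, $y\ge0$. Its zeros, counted with multiplicity, are denoted by $a=\alpha+i\beta$. Since $\Theta(iy)\to B(0)\ne0$ as $y\to\infty$, we have
\begin{equation}\label{eq:green}
-\log|\Theta|=\sum_a g_a,\qquad g_a(z)=\log\Bigl|\frac{z-\bar a}{z-a}\Bigr| .
\end{equation}
For an interval $I$, let $tI$ be the concentric interval of length $t|I|$. We set
\[
I_a=[\alpha-10\beta,\alpha+10\beta],\qquad \cN=\sum_a\mathbf 1_{I_a},\qquad \cN^*=\sum_a\mathbf 1_{3I_a}.
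\]
These two functions are bounded and $2\pi$-periodic, and
\begin{equation}\label{eq:mass}
\int_0^{2\pi}\cN^*(x)\,dx=60\sum_{0\le\alpha<2\pi}\beta=60\log\frac1\eta .
\end{equation}
An \emph{exponential} is a function $\chi(z)=\chi(0)e^{i\tau z}$ with $|\chi(0)|=1$ and with frequency $\tau\in\R\setminus\{0\}$. We write $D^+(x,R)$ for the upper half of the disk of center $x\in\R$ and radius $R$.

\subsection{Approximation by exponentials}
The first two lemmata say that $\cN$ limits how well $\Theta$ can be approximated by an exponential.

\begin{lem}\label{lem:bmo}
Let $K\ge1$, $0<\eps\le1/4$, and $\Phi=\Theta/\chi$, where $\chi$ is an exponential. Suppose that $\cN(x_0)\le K$ and $|\Phi(x_0)-1|\le\eps$. Then there is $R>0$ such that $|\Phi|\le e^{CK}$ in $D^+(x_0,10R)$, and the function $h=\log(\eps+|\Phi-1|)$ satisfies
\[
\|h\|_{BMO(J)}+\frac1{|J|}\int_J|h|\le CK,\qquad J=[x_0-R,x_0+R].
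\]
\end{lem}

\begin{proof}
We may assume that $x_0=0$. Let
\[
S_R=\{re^{i\theta}:0\le r\le R,\ \pi/6\le\theta\le5\pi/6\}.
\]
As $y\to\infty$, $|\Phi(iy)|$ tends to $0$ or to $\infty$. Hence there is a smallest $R$ such that $\max_{S_R}|\Phi-1|=1/2$. After a dilation, which preserves \eqref{eq:green}, we have $R=1$. The maximum is attained at a point $z_*$ with $|z_*|=1$ and $\Im z_*\ge1/2$.

\smallskip
Step 1. We bound $u=\log|\Phi|=\tau y-\sum_ag_a$ from above. Since $\Theta$ has no zeros in $S_1$, we have
\begin{equation}\label{eq:test}
|u(z)|\le\log2,\quad g_a(z)\le\frac{2y\beta}{|z-a|^2}\le\frac{C\beta}{(1+|a|)^2}
\quad\text{for } z=\frac i4,\ \frac i2,\ \frac{e^{i\pi/3}}2 .
\end{equation}
Next, $g_a(iy)=\operatorname{artanh}s(y)$, where $s(y)=2y\beta/(|a|^2+y^2)$. If $0\notin I_a$, then $s\le\beta/|a|\le1/10$, and
\[
2g_a(iy)-g_a(2iy)\ge2s(y)-s(2y)-s(2y)^3\ge\frac{11\,\beta y^3}{(|a|^2+4y^2)^2}.
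\]
Take $y=1/4$. The sum of the left-hand sides over all the zeros equals $u(i/2)-2u(i/4)\le3\log 2$. At most $K$ zeros satisfy $0\in I_a$, and by \eqref{eq:test} each of them contributes $O(1)$. Therefore
\begin{equation}\label{eq:moment}
\sum_a\frac{\beta}{(1+|a|)^4}\le CK .
\end{equation}
For $|a|>20$ and $|z|\le10$ we have
\[
g_a(z)=-2\sum_{j\ge1}\frac{\Im (z^j)\,\Im(a^{-j})}j,\qquad |\Im(a^{-j})|\le\frac{j\beta}{|a|^{j+1}} .
\]
So by \eqref{eq:moment} there are real $p,q$ such that
\[
u_1(z):=\tau y-\sum_{|a|>20}g_a(z)=p\,\Im z+q\,\Im (z^2)+O(K),\qquad z\in D^+(0,10).
\]
By \eqref{eq:test} and \eqref{eq:moment}, $u_1=O(K)$ at $i/2$ and at $e^{i\pi/3}/2$. Hence $p,q=O(K)$, and $u\le u_1\le CK$ in $D^+(0,10)$.

\smallskip
Step 2. Set $F=1+\eps-\Phi$. On $\R$ we have $\Re F\ge\eps$ and $\log|F|=h+O(1)$. Moreover, $|F(z_*)|\ge1/4$. Let
\[
H(z)=\exp\Bigl(\frac1\pi\int_{-10}^{10}\frac{\arg F(t)}{t-z}\,dt\Bigr),\qquad |\arg F|<\frac\pi2 .
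\]
Then $|\log|H(z)||\le C+\log^+(1/y)$. The function $G=F/H$ is continuous and positive on $(-10,10)$, so it extends by reflection to the disk $|z|<10$. There $\log|G|\le CK+\log^+(1/|y|)$. Averaging over disks of radius $1$ gives $\log|G|\le CK$ for $|z|<9$. Also, $\log|G(z_*)|\ge-C$.

By Jensen's formula, $G$ has at most $CK$ zeros $z_j$ in the disk $|z|<3$. The function $v=\log|G|-\sum_j\log|z-z_j|$ is harmonic in this disk. We have $v\le CK$ by the maximum principle in $|z|\le8$, and $v(z_*)\ge-CK$. Harnack's inequality gives $|v|\le CK$ for $|z|\le1$. Thus
\[
h(x)=\log|H(x)|+\sum_j\log|x-z_j|+O(K),\qquad x\in J .
\]
Each function $\log|x-z_j|$ has norm $O(1)$ in $BMO(J)$ and in $L^1(J)$. The same is true for $\log|H|$, which is the Hilbert transform of a function bounded by $\pi/2$ and supported in $[-10,10]$.
\end{proof}

\begin{lem}\label{lem:prop}
There is an absolute constant $C_0$ with the following property. Let $K\ge1$, and let $I$ be an interval with $|\{x\in I:\cN(x)>K\}|\le|I|/4$. Suppose that $0<\eps\le e^{-C_0K}$ and that, for some exponential $\chi$, we have $|\Theta-\chi|\le\eps$ on at least half of $I$. Then
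\begin{enumerate}
\item[(a)] $|\Theta-\chi|\le e^{CK}\eps$ on $100I$, outside a set of measure at most $\delta|I|$;
\item[(b)] $\sum_{I_a\subset100I}\beta\le\delta|I|$.
\end{enumerate}
\end{lem}

\begin{proof}
We rescale so that $|I|=1$, and keep the notation $\Phi,h,F$. The set
\[
E=\{x\in I:|\Phi(x)-1|\le\eps,\ \cN(x)\le K\}
\]
has measure at least $1/4$, and $h\le\log2\eps\le1-C_0K$ on $E$. For $x\in E$, let $R_x$ and $J_x$ be given by Lemma~\ref{lem:bmo}. Chebyshev's inequality yields $|E\cap J_x|\le C|J_x|/C_0$.

Suppose that $R_x\le1000$ for all $x\in E$. Every compact subset of $E$ is covered by finitely many intervals $J_x$ with overlap at most $2$, so $|E|\le C/C_0$. This is false for large $C_0$. Hence $R:=R_x>1000$ at some point $x\in E$, which we take to be $0$.

(a) The mean oscillation of $h$ over $100I\subset J_0$ is at most $CK$, and $h\le\log2\eps$ on $E$. Hence the mean of $h$ over $100I$ is at most $\log\eps+CK$. It remains to apply Chebyshev's inequality.

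(b) We have $|F|\le3$ on $\R$, $|F|\le2\eps$ on $E$, and $|F|\le e^{CK}$ in $D^+(0,10R)$. Consider harmonic measure in this half-disk, seen from a point $z\in\Omega:=D^+(0,1000)$. It is at least $cy$ for $E$ and at most $Cy$ for the semicircle. Therefore
\[
|\Phi(z)-1|\le\eps+3e^{-Ay},\qquad z\in\Omega,
\]
where $A\to\infty$ as $C_0\to\infty$, uniformly in $K\ge1$. Let $G_\Omega$ and $\omega$ be the Green function and harmonic measure of $\Omega$ at $500i$. The Poisson--Jensen formula gives
\[
\sum_{a\in\Omega}G_\Omega(a)=\int_{\partial\Omega}\log|\Phi|\,d\omega-\log|\Phi(500i)| .
\]
Since $|\Phi|=1$ on $\R$, the right-hand side is as small as we please when $C_0$ is large. Finally, $G_\Omega(a)\ge c\beta$ whenever $I_a\subset100I$.
\end{proof}

\subsection{Additive quadruples}
For $\bx=(x_1,x_2,x_3)\in\R^3$ we always write $x_4=x_2+x_3-x_1$, and we set
\[
\Delta(\bx)=\Theta(x_1)\Theta(x_4)\overline{\Theta(x_2)\Theta(x_3)},\qquad E_\eps=\{\bx:|\Delta(\bx)-1|\le\eps\}.
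\]
With $\Theta_t(x)=\Theta(x+t)\overline{\Theta(x)}$, we have
\begin{equation}\label{eq:cocycle}
|\Theta_t(x_1)-\Theta_t(x_2)|\le2\eps\quad\text{if}\quad \bx\in E_\eps\ \text{ and }\ \bx+(t,t,0)\in E_\eps .
\end{equation}

\begin{lem}\label{lem:test}
Let $Q=I_1\times I_2\times I_3$ be a cube of side $\rho$, and let $I_4=I_2+I_3-I_1$. Suppose that $0<\eps\le1/100$ and $|Q\setminus E_\eps|\le2\delta|Q|$. Then there are intervals $I_j'\subset I_j$ of length $\rho/4$ and exponentials $\chi_j$ with a common frequency, $1\le j\le4$, such that $|\Theta-\chi_j|\le C\eps$ on at least half of $I_j'$.
\end{lem}

\begin{proof}
Let $I_j^-$ be the left half of $I_j$, and let $T=\rho/4$. For $t\in[0,T]$, the condition in \eqref{eq:cocycle} fails on at most a fraction $16\delta$ of $I_1^-\times I_2^-\times I_3$. Fixing suitable $x_2,x_3$, we find $\lambda(t)\in\T$ such that
\begin{equation}\label{eq:lambda}
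|\Theta_t(x)-\lambda(t)|\le2\eps\quad\text{for $x$ outside a fraction $16\delta$ of $I_1^-$.}
\end{equation}
We have $\Theta_{s+t}(x)=\Theta_s(x+t)\Theta_t(x)$. For $s,t\ge0$ with $s+t\le T$, there is a point $x$ in the left quarter of $I_1$ at which \eqref{eq:lambda} applies to all three terms. Hence $|\lambda(s+t)-\lambda(s)\lambda(t)|\le6\eps$.

The mean of $\Theta_t$ over $I_1^-$ is continuous in $t$ and differs from $\lambda(t)$ by less than $1/10$. Let $\phi_0$ be its continuous argument, with $\phi_0(0)=0$, and let $\phi(t)$ be the argument of $\lambda(t)$ with $|\phi-\phi_0|\le1/5$. The continuous function $\phi_0(s+t)-\phi_0(s)-\phi_0(t)$ vanishes at the origin and stays within distance $1$ of $2\pi\Z$, so its modulus is at most $1$. It follows that
\[
|\phi(s+t)-\phi(s)-\phi(t)|\le10\eps .
\]
Let $\tau=\phi(T)/T$, $\phi_1(t)=\phi(t)-\tau t$, and $S=\sup|\phi_1|<\infty$. For $t\le T/2$ we get $|\phi_1(t)|\le S/2+5\eps$, and for $t>T/2$ we get $|\phi_1(t)|\le|\phi_1(T-t)|+10\eps$. Hence $S\le30\eps$. Changing $\tau$ by at most $\eps/T$, we may assume that $\tau\ne0$. By \eqref{eq:lambda} and Fubini's theorem, there is $p_1\in I_1^-$ such that
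\begin{equation}\label{eq:line}
|\Theta(p_1+t)-\Theta(p_1)e^{i\tau t}|\le C\eps\quad\text{for $t$ outside a fraction $16\delta$ of $[0,T]$.}
\end{equation}
This settles the case $j=1$.

For $j=2,3,4$, take $\mathbf v=(1,1,0),(1,0,1),(1,0,0)$, respectively. The segments
\[
\{(p_1,p_2,p_3)+t\mathbf v:0\le t\le T\},\qquad p_2\in I_2^-,\ p_3\in I_3^-,
\]
fill a part of $Q$ of volume $|Q|/16$. So one of them lies in $E_\eps$ up to a fraction $32\delta$ of its length. Along this segment only $x_1$ and $x_j$ vary, with $dx_j/dt=1$ for $j=2,3$ and $dx_4/dt=-1$. Now \eqref{eq:line} gives $I_j'$ and $\chi_j$.
\end{proof}

For a bounded measurable set $Y\subset\R$ we define
\[
s_n(Y)=\sup_{\xi\in\R}\Bigl|\int_Y\Theta^n(x)e^{-i\xi x}\,dx\Bigr|,\qquad \Sigma(Y)=\sum_{n\ge1}\frac{s_n(Y)}n .
\]
We call $Y$ \emph{$K$-regular} if $|\{x\in I:\cN(x)>K\}|\le|I|/48$ for every interval $I$ which meets $Y$.

\begin{lem}\label{lem:local}
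Let $K\ge1$, and let $Y$ be a $K$-regular subset of an interval $J$.
\begin{enumerate}
\item[(a)] If $\sum_{I_a\subset J}\beta>\delta|J|/4$, then $\Sigma(Y)\le CK|J|$.
\item[(b)] If $J=[0,2\pi]$, then $\Sigma(Y)\le C(K+\log(1/\kappa))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y^*=\{\bx:x_1,x_2,x_3,x_4\in Y\}$. Let $\cQ_\eps$ be the family of the dyadic subcubes $Q$ of $J^3$ which meet $Y^*$ and satisfy $|Q\setminus E_\eps|\le\delta|Q|$. We set $\Lambda=e^{C_1K}$, where $C_1$ is a large absolute constant.

\smallskip
Step 1. \emph{Let $\eps\le1/\Lambda$, and let $Q\ne J^3$ be a dyadic cube which meets $Y^*$ and satisfies $|Q\setminus E_\eps|\le2\delta|Q|$. Then its parent $\widetilde Q$ belongs to $\cQ_{\Lambda\eps}$.}

Apply Lemma~\ref{lem:test} to $Q$. Each $I_j$ meets $Y$, and $|I_j|\le12|I_j'|$. Hence Lemma~\ref{lem:prop} applies to $I_j'$ and $\chi_j$. On $\widetilde Q$, the variable $x_j$ stays in $100I_j'$. The product $\chi_1(x_1)\chi_4(x_4)\overline{\chi_2(x_2)\chi_3(x_3)}$ is a constant $\lambda$. Thus $|\Delta-\lambda|\le e^{CK}\eps$ on $\widetilde Q$, outside a set of measure at most $4\delta|Q|=\delta|\widetilde Q|/2$. This set does not cover $Q\cap E_\eps$, so $|\lambda-1|\le(1+e^{CK})\eps$. The claim follows.

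\smallskip
Step 2. \emph{We have $J^3\notin\cQ_{\eps_0}$, where $\eps_0=1/\Lambda$ in case {\rm(a)} and $\eps_0=\min(1/\Lambda,\kappa^4/100)$ in case {\rm(b)}.}

Suppose the contrary. In case (a), Lemmata~\ref{lem:test} and~\ref{lem:prop} give an interval $I_1'\subset J$ of length $|J|/4$ with $\sum_{I_a\subset100I_1'}\beta\le\delta|J|/4$. This contradicts the hypothesis.

In case (b) we use the following consequence of Jensen's inequality. If $f\in H^\infty$, $|f|\le2$, and $|f|\le\sigma$ on half of $\T$, then $|f(0)|\le\sqrt{2\sigma}$. By periodicity and \eqref{eq:cocycle}, for every real $t$ there is $\lambda\in\T$ such that $|B(e^{it}z)-\lambda B(z)|\le2\eps_0$ on half of $\T$. Hence $\eta|1-\lambda|\le2\sqrt{\eps_0}$, and $|B(e^{it}z)-B(z)|\le4\sqrt{\eps_0}/\eta$ on half of $\T$. By Fubini's theorem, there is $\zeta\in\T$ such that $|B-B(\zeta)|\le4\sqrt{\eps_0}/\eta$ on half of $\T$. Therefore
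\[
(1-\eta)^2\le|B(0)-B(\zeta)|^2\le8\sqrt{\eps_0}/\eta .
\]
This gives $\eps_0\ge\kappa^4/64$, a contradiction.

\smallskip
Step 3. Let $U_\eps$ be the union of the cubes in $\cQ_\eps$, and suppose that $\Lambda\eps\le\eps_0$. Every cube of $\cQ_\eps$ lies in a maximal cube $P$ of $\cQ_{\Lambda\eps}$, and $P\ne J^3$ by Step~2. If $|U_\eps\cap P|>(1-\delta)|P|$, then $|P\setminus E_\eps|\le2\delta|P|$, and Step~1 contradicts the maximality of $P$. Hence $|U_\eps|\le(1-\delta)|U_{\Lambda\eps}|$. By Lebesgue's density theorem, almost every point of $E_\eps\cap Y^*$ belongs to $U_\eps$. Iterating, we obtain
\begin{equation}\label{eq:JN}
|E_\eps\cap Y^*|\le2(\eps/\eps_0)^{c/K}|J|^3,\qquad\eps>0 .
\end{equation}

Step 4. For $n\in\Z$ let $f_n=\mathbf 1_Y\Theta^n$. Then $\int_{Y^*}\Delta^n=\int_\R|f_n*f_n|^2\ge0$. The function $f_n*f_n$ is supported in an interval of length $2|J|$, so the Cauchy--Schwarz inequality gives
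\[
s_n(Y)^4\le2|J|\int_{Y^*}\Delta^n .
\]
We sum with Fej\'er weights and use that
\[
\sum_{|n|<2L}\Bigl(1-\frac{|n|}{2L}\Bigr)\Delta^n\le\min\Bigl(2L,\frac2{L|\Delta-1|^2}\Bigr).
\]
This yields
\[
\frac1L\sum_{n=1}^Ls_n(Y)^4\le8|J|\Bigl(|E_{L^{-1/2}}\cap Y^*|+\frac{|J|^3}L\Bigr).
\]
By \eqref{eq:JN}, H\"older's inequality and the trivial bound $s_n(Y)\le|J|$,
\[
\frac1L\sum_{n=1}^Ls_n(Y)\le C|J|\min\bigl(1,(\eps_0^2L)^{-c/K}\bigr).
\]
Summing over $L=1,2,4,\dots$, we get $\Sigma(Y)\le C|J|(K+\log(1/\eps_0))$.
\end{proof}

\subsection{End of the proof}
Let $K\ge1$, and say that $I_a$ is \emph{$K$-deep} if $I_a\subset\{\cN^*>K\}$. If $\cN(x)>K$, then the shortest interval $I_a$ containing $x$ is $K$-deep. So the $K$-deep intervals cover $\{\cN>K\}$.

Call an open interval $J$ \emph{$K$-heavy} if the $K$-deep intervals contained in $J$ cover a set of measure greater than $|J|/200$. Such an interval satisfies the hypothesis of Lemma~\ref{lem:local}(a). Let $O_K$ be the union of the $K$-heavy intervals. These sets decrease with $K$, and they are empty for large $K$.

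\emph{Every bounded measurable set disjoint from $O_K$ is $K$-regular.} Indeed, let $I$ be an interval containing a point outside $O_K$. If a $K$-deep interval $I_a$ with $|I_a|\ge|I|$ met $I$, then the interior of $4I_a$ would be $K$-heavy and would contain $I$. Hence all the $K$-deep intervals meeting $I$ lie in the interior of $3I$. Since this interior is not $K$-heavy, they cover a set of measure at most $3|I|/200<|I|/48$.

Set $\mu(K)=|\{\cN^*>K\}\cap[0,2\pi]|$. By \eqref{eq:mass}, there is $K_0$ with $1\le K_0\le C\log(e/\eta)$ and $\mu(K_0)\le2\pi/400$. For $K\ge K_0$, every $K$-heavy interval is then shorter than $2\pi$. We split $[0,2\pi]$ into the sets
\[
Y'=[0,2\pi]\setminus O_{K_0},\qquad Y_K=[0,2\pi]\cap(O_K\setminus O_{2K}),\quad K=K_0,2K_0,4K_0,\dots
\]
By Lemma~\ref{lem:local}(b), $\Sigma(Y')\le C\log(1/\kappa)$.

A compact set $X\subset[0,2\pi]\cap O_K$ can be covered by finitely many $K$-heavy intervals contained in $[-2\pi,4\pi]$, with overlap at most $2$. Their total length is at most $C\mu(K)$. Divide $Y_K\cap X$ into disjoint pieces, each lying in one of these intervals. The pieces are $2K$-regular, and $\Sigma$ is subadditive on disjoint unions. So Lemma~\ref{lem:local}(a) gives $\Sigma(Y_K\cap X)\le CK\mu(K)$. Exhausting $[0,2\pi]\cap O_K$ by compact sets and using Fatou's lemma, we get $\Sigma(Y_K)\le CK\mu(K)$.

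Finally, $\sum_KK\mu(K)\le2\int_0^{2\pi}\cN^*$, and \eqref{eq:mass} gives
\[
2\pi\sum_{n\ge1}\frac{\nrm{B^n}}n\le\Sigma(Y')+\sum_K\Sigma(Y_K)\le C\log\frac1\kappa .
\]
The theorem is proved. \qed

\section{Proof of Theorem \ref{thm:rates}}\label{sec:rates}

Clearly (ii) implies (i). Suppose that (i) holds. The series in (iii) converges by Theorem~\ref{thm:sum}. Moreover,
\begin{equation}\label{eq:subexp}
(1-|z|)\,|B(z)|^n\le\nrm{B^n}\le1,\qquad z\in\D,
\end{equation}
and $\sup_\D|B|=1$, so $a_n^{1/n}\to1$. It remains to prove that (iii) implies (ii).

\subsection{A substitution lemma}
We use the variables $(\zeta,s,t,\omega)\in\T^4$. A continuous function on $\T^4$ is called \emph{admissible} if its Fourier series contains only monomials $\zeta^ks^pt^{p'}\omega^l$ with either $l\ge1$, or $l=0$ and $p\ge1$. We denote by $\langle\cdot\rangle$ the average over $s$ and $t$, and by $A(\D)$ the disk algebra.

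\begin{lem}\label{lem:subst}
Let $f,w\in A(\D)$ with $|w|\le1$. Let $\Psi$ be admissible, and suppose that $\Phi=f(\zeta)+w(\zeta)\Psi$ satisfies $\|\Phi\|_\infty<1$. Let $\sigma>0$, $M\ge1$, and let $\gamma_n>0$, $\gamma_n^{1/n}\to1$. Then there is a polynomial $P$ such that $F=f+z^MwP$ has the following properties:
\begin{enumerate}
\item[(a)] $\|F\|_\infty<1$, and for every $\zeta\in\T$ there are $s,t,\omega\in\T$ such that $|F(\zeta)-\Phi(\zeta,s,t,\omega)|\le\sigma|w(\zeta)|$;
\item[(b)] $\bigl|\,\nrm{F^n}-\|\widehat{\langle\Phi^n\rangle}\|_{\ell^\infty(\Z^2)}\bigr|\le\gamma_n$ for all $n\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\rho\in(\|\Phi\|_\infty,1)$ and $n_0$ such that $\rho^n\le\gamma_n$ for $n>n_0$. Decreasing $\sigma$, we may assume that $\|\Phi\|_\infty+\sigma\le\rho$ and that $n\sigma\le\gamma_n/4$ for $n\le n_0$. Choose an admissible trigonometric polynomial $\Psi_0$ with $\|\Psi-\Psi_0\|_\infty\le\sigma/2$. For $n\le n_0$, choose trigonometric polynomials $T_n$ with $\|\Phi^n-T_n\|_\infty\le\gamma_n/4$. With $b=b_{1/2}$, consider the map
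\[
\iota(\zeta)=\bigl(\zeta,\ \zeta^{M_1}b(\zeta)^q,\ b(\zeta)^{q^2},\ \zeta^{M_2}\bigr).
\]
It transforms $\zeta^ks^pt^{p'}\omega^l$ into $\zeta^{k+pM_1+lM_2}\,b^{pq+p'q^2}$.

First take $q$ large. By \eqref{eq:factor}, the monomials of $T_n$ with $(p,p')\ne(0,0)$ then contribute at most $\gamma_n/4$ in total to each Fourier coefficient of $T_n\circ\iota$, whatever $M_1$ and $M_2$ are. Next take $M_1$ large, and then $M_2$ much larger. Since $\Psi_0$ is admissible, all its exponents $k+pM_1+lM_2$ become as large as we wish. Hence $\|\Psi_0\circ\iota-z^MP\|_\infty\le\sigma/2$ for some polynomial $P$. We can also ensure that $(k,l)\mapsto k+lM_2$ is injective on the spectrum of each $\langle T_n\rangle$.

Now $|F-\Phi\circ\iota|\le\sigma|w|$ on $\T$, which gives (a). For $n\le n_0$ we have $\|F^n-T_n\circ\iota\|_\infty\le\gamma_n/2$. The largest coefficient of $T_n\circ\iota$ differs in modulus from that of $\langle T_n\rangle$ by at most $\gamma_n/4$, and (b) follows. For $n>n_0$, both norms in (b) lie in $[0,\rho^n]$.
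\end{proof}

\subsection{The construction}
Assume (iii). Then $a_n$ decreases to $0$. We construct functions $f_j$ converging to $B$. At stage $j$ we create a coefficient of the required size for a block of exponents $n$. This is done on an arc where the earlier functions have been kept small.

\smallskip
Step 1. Let $N_j=2^{2^j}$, $d_j=N_{j+1}^{-2}/2$ and $r_j=1-2d_j$, $j\ge1$. Let $(a^{(j)}_n)_{n\ge0}$ be the sequence which coincides with $a_n$ for $n\ge N_j$ and is affine for $0\le n\le N_j+1$. It is convex, and $0<a_n^{(j)}\le a_n$ for $n\ge1$. Furthermore,
\[
\eps_j:=a_0^{(j)}\le2a^{(j)}_{N_j/2}\le2a_{N_{j-1}} .
\]
Since $\sum a_n/n<\infty$, we have
\begin{equation}\label{eq:budget}
\sum_j\eps_j\log(4/d_j)\lesssim\sum_j2^ja_{N_{j-1}}<\infty .
\end{equation}
An even sequence which is convex for $n\ge0$ and tends to zero is the sequence of Fourier coefficients of a nonnegative function \cite[Section I.4]{Kat}. Hence
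\[
g_j(u)=\eps_j^{-1}\sum_{n\in\Z}r_j^{|n|}a^{(j)}_{|n|}u^n
\]
is a continuous probability density on $\T$.

Fix $j_0\ge3$ with $4\sum_{i\ge j_0-1}\eps_i<1$. For $j\ge j_0-1$, let $A_j$ be the closed arc centered at $1$ with $\nu(A_j)=4\sum_{i\ge j}\eps_i$, and let $J_j=A_j\setminus A_{j+1}$. By \eqref{eq:budget}, there is an outer function $w$ with $|w|\le1$ such that $\log|w|$ is smooth on $\T\setminus\{1\}$ and
\[
|w|\le d_j/4\quad\text{on }J_j,\qquad j\ge j_0 .
\]
This function belongs to $A(\D)$ and vanishes only at $1$.

\smallskip
Step 2. We define inductively functions $f_j$, each equal to $w$ times a polynomial, such that
\begin{equation}\label{eq:induction}
\|f_j\|_\infty<1,\qquad |f_j|\le(1-2^{-j})|w|\quad\text{on }A_j .
\end{equation}
We start with $f_{j_0}=0$. Given $f=f_j$, we define $\Phi$ on $\T^4$ separately for $\zeta\notin A_j$ and for $\zeta\in A_j$.

Choose $\rho$ with $\max(\|f\|_\infty,1-1/j)<\rho<1$. Choose a continuous $\chi_0:\T\to[0,1]$ equal to $0$ on $A_j$ and to $1$ outside $A_{j-1}$. For $\zeta\notin A_j$, set
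\[
\Phi=\rho\,\frac{f+\rho\chi_0s}{\rho+\bar f\chi_0s}.
\]
Here $|\Phi|\le\rho$, with equality outside $A_{j-1}$. Since $\Phi$ is analytic in $s$, we have $\langle\Phi^n\rangle=f^n$.

Next choose continuous functions $\chi_1:\T\to[0,1]$ and $\chi_2:\T\to[0,1/2]$, supported in the interior of $J_j$, such that $\chi_1=1$ on the support of $\chi_2$ and $\int\chi_2\,d\nu=\eps_j$. For $\zeta\in A_j$, let $W(\zeta,s)$ be the Poisson kernel at the point $-f(\zeta)/d_j$. This point has modulus at most $1/4$, so $0<W\le5/3$, and
\begin{equation}\label{eq:poisson}
\int_\T(f+d_js)^p\,W\,d\nu(s)=\begin{cases}1,&p=0,\\0,&p\ge1.\end{cases}
\end{equation}
The function $1+\chi_2W(g_j-1)$ is a positive continuous probability density on $\T$, depending continuously on $(\zeta,s)$. Inverting its distribution function, we get a continuous unimodular function $u(\zeta,s,t)$ which has this density as a function of $t$. Thus
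\begin{equation}\label{eq:moments}
\int_\T u^l\,d\nu(t)=\chi_2W\,r_j^la_l^{(j)}/\eps_j,\qquad l\ge1 .
\end{equation}
For $\zeta\in A_j$, set
\[
\Phi=f+\chi_1\,(d_js+r_ju\,\omega).
\]
Here $|\Phi|\le d_j/4+d_j+r_j<1$.

The resulting function $\Phi$ is continuous on $\T^4$, and $\Phi=f$ for $\zeta\in A_{j+1}$. Hence $(\Phi-f)/w$ is continuous, and it is admissible. Expanding $\Phi^n$ in powers of $\omega$ and using \eqref{eq:moments} and \eqref{eq:poisson}, we find that, for all $\zeta\in\T$,
\[
\langle\Phi^n\rangle=f^n+\frac{\chi_2}{\eps_j}\,r_j^{2n}a_n^{(j)}\,\omega^n .
\]
Let $f_{j+1}$ be given by Lemma~\ref{lem:subst} with $\sigma=2^{-j-1}$, $\gamma_n=2^{-j}a_n/n$, and with a number $M=M_j$ specified in Step~3. Then \eqref{eq:induction} holds for $j+1$, we have $|f_{j+1}|\ge1-2/j$ on $\T\setminus A_{j-1}$, and
\[
\Bigl|\,\nrm{f_{j+1}^n}-\max\bigl(\nrm{f_j^n},\,r_j^{2n}a_n^{(j)}\bigr)\Bigr|\le2^{-j}\frac{a_n}n .
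\]
Consequently,
\begin{align}
\nrm{f_{j+1}^n}&\le(1+1/n)\,a_n, && n\ge1,\label{eq:upper}\\
\nrm{f_{j+1}^n}&\ge(1-3/n)\,a_n, && N_j\le n<N_{j+1}.\label{eq:lower}
\end{align}

Step 3. The function $f_{j+1}$ is continuous on $\overline\D$, vanishes at $1$, and has no singular inner factor. So we can choose $t_j\in(1-1/j,1)$ such that
\begin{equation}\label{eq:radii}
|f_{j+1}(t_j\zeta)|\ge1-\frac3j\quad(\zeta\in\T\setminus A_{j-1}),\qquad
e^{-1/(j(1-t_j))}\le|f_{j+1}(t_j)|\le\frac1j .
\end{equation}
By the Schwarz lemma, $|f_{i+1}-f_i|\le2|z|^{M_i}$. We take $M_i$ so large that the following hold for all $j_0\le j<i$:
\begin{itemize}
\item $2t_j^{M_i}\le2^{-i}|f_{j+1}(t_j)|$;
\item for each $n\in[N_j,N_{j+1})$, $M_i$ exceeds the index of a largest coefficient of $f_{j+1}^n$.
\end{itemize}
Then $f_j$ converges locally uniformly to a function $B$ with $|B|\le1$. The bound \eqref{eq:upper} passes to the limit. The coefficients responsible for \eqref{eq:lower} are not changed at later stages. Hence $\nrm{B^n}=(1+O(1/n))a_n$.

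We have $|B-f_{j+1}|\le|f_{j+1}(t_j)|/2$ for $|z|\le t_j$. By \eqref{eq:radii}, $|B(t_j\zeta)|\to1$ for every $\zeta\in\T\setminus\{1\}$, so $B$ is inner. A singular inner function has radial limit $0$ almost everywhere with respect to its singular measure \cite[Chapter II]{Gar}. Hence the singular measure of $B$ is carried by $\{1\}$. Since $(1-t_j)\log|B(t_j)|\to0$, it has no atom at $1$. Thus $B$ is a Blaschke product. It is infinite because $B(t_j)\to0$. \qed

\subsection{Proof of Corollary \ref{cor:mono}}
The conditions are necessary by Theorem~\ref{thm:sum} and \eqref{eq:subexp}. Suppose that $\sum a_n/n<\infty$. The sequence
\[
\tilde a_n=\sum_{L\ge1}(a_L-a_{L+1})\max(2-n/L,0)
\]
is convex, and $a_n\le\tilde a_n\le2a_{\lceil n/2\rceil}$. We get (a) by applying Theorem~\ref{thm:rates} to $\tilde a_n+1/n$. If $a_{2n}\gtrsim a_n$, then $a_n$ is bounded below by a constant times a power of $n$, and we apply the theorem to $\tilde a_n\asymp a_n$. For (b), we apply it to the sequence $\sum_{j\ge2}2^{-j}c_j(1-1/j)^n$, where
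\[
c_j=\inf_{n\ge1}\,(1-1/j)^{-n}\min(a_n,1/n)>0 .
\]
This sequence is convex, satisfies (iii), and is at most $a_n$. \qed

\subsection{Proof of Proposition \ref{prop:limsup}}
We use Lemma~\ref{lem:subst} with $w=1$, starting from $f_1=1/2$. Given $f=f_j$, choose $n=n_j\ge j+1$ with $\rho=e^{-1/n}>\|f\|_\infty$, and set
\[
V=\frac{f+\rho s}{\rho+\bar fs},\qquad X=(1-n^{-1/2})\,\overline V^{\,n}\omega,\qquad
\Phi=V\exp\Bigl(-\frac1n\cdot\frac{1-X}{1+X}\Bigr).
\]
Then $|V|=1$, the function $\Phi-f$ is admissible, and $e^{-2/\sqrt n}\le|\Phi|<1$. The coefficient of $\omega$ in $\Phi^n$ is the constant $2e^{-1}(1-n^{-1/2})$. Taking $\sigma=1/j$ and $\gamma_n=1/n$, we obtain polynomials $f_{j+1}$ with
\[
\min_\T|f_{j+1}|\to1,\qquad \nrm{f_{j+1}^{n_j}}\ge2/e-o(1).
\]
Choose the numbers $M_j$ large, as in Step~3 above. The limit $B$ then satisfies $\nrm{B^{n_j}}\ge2/e-o(1)$, and $\min_{|z|=t_j}|B|\to1$ for some $t_j\to1$. Hence $B$ is a Blaschke product. Since $B(0)=1/2$, it is not a monomial, and by \eqref{eq:BFZ} it is infinite. \qed

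\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

\subsection{The uniform estimate}
Let $\lambda_1,\dots,\lambda_m$ be the zeros of $B$. Set $\eta=|B(0)|$, $\kappa=\kappa(B)$, $Q(z)=\prod_j(1-\bar\lambda_jz)$, and $\tau=k/n\ge0$. For $z=e^{i\theta}$, the function
\[
T=(\psi_B'-\tau)|Q|^2=\sum_j(1-|\lambda_j|^2)\prod_{l\ne j}|1-\bar\lambda_lz|^2-\tau|Q|^2
\]
is a trigonometric polynomial of degree at most $m$. We have $|\widehat T(m)|=\tau\eta$ and $\widehat T(0)\ge1-\eta^2-4^m\tau$. Comparing $\tau$ with $4^{-m}(1-\eta)/2$, we see that $\|T\|_\infty\ge4^{-m}\kappa/2$ in either case.

For $\sigma>0$ let $S=\{\theta\in[0,2\pi]:|\psi_B'(\theta)-\tau|\le\sigma\}$. Then $|T|\le4^m\sigma$ on $S$. The Remez--Tur\'an inequality (see \cite{Naz}) states that
\[
\|T\|_\infty\le(C/|S|)^{2m}\sup_S|T| .
\]
Hence $|S|\le C(\sigma/\kappa)^{1/(2m)}$.

The function $\psi_B''|Q|^4$ is a nonzero trigonometric polynomial of degree at most $2m$. So the complement of $S$ consists of at most $Cm$ intervals on which $\psi_B'$ is monotone. Integration by parts on each of them gives
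\[
|\widehat{B^n}(k)|\le\Bigl|\int_0^{2\pi}e^{in(\psi_B(\theta)-\tau\theta)}\,d\theta\Bigr|\le C\Bigl(\frac\sigma\kappa\Bigr)^{1/(2m)}+\frac{Cm}{n\sigma}.
\]
The choice $\sigma=\kappa\,(m/(\kappa n))^{2m/(2m+1)}$ yields \eqref{eq:finite}. In view of \eqref{eq:BFZ}, it follows that $N(B)\le2m+1$.

\subsection{The values of $N$}
Let $3\le N\le2m+1$. Let $\mathcal T$ be the space of real trigonometric polynomials of degree at most $m$ with mean zero; its dimension is $2m$. Set
\[
T=\frac d{d\theta}\sin^{N-1}\frac\theta2\quad(N\text{ odd}),\qquad T=\frac{d^2}{d\theta^2}\sin^N\frac\theta2\quad(N\text{ even}).
\]
Then $T\in\mathcal T$ has degree $\lfloor N/2\rfloor$. It has a zero of multiplicity $N-2$ at $0$, and its other zeros are simple. If $\lfloor N/2\rfloor<m$, we add to $T$ a small nonzero multiple of $\frac d{d\theta}\sin^{2m}\frac\theta2$. In all cases $T$ now has degree $m$, it still has a zero of multiplicity $N-2$ at $0$, and
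\begin{equation}\label{eq:type}
\sum_{j=0}^{N-2}|T^{(j)}(\theta)|>0,\qquad\theta\in\R .
\end{equation}

For small $q\in\mathbb C^m$, let $Q(z)=1+\sum_{k=1}^mq_kz^k$. Then $B_q(z)=z^m\overline{Q(1/\bar z)}/Q(z)$ is a Blaschke product of degree $m$, with $B_q(0)=\bar q_m$ and $\psi_{B_q}(\theta)=m\theta-2\Im\log Q(e^{i\theta})$. Hence, in every $C^r$-norm,
\[
\psi_{B_q}''=T_q+O(|q|^2),\qquad T_q(\theta)=2\Im\sum_{k=1}^mk^2q_ke^{ik\theta}.
\]
The map $q\mapsto T_q$ is an $\R$-linear isomorphism onto $\mathcal T$.

Write $\mathcal Jf=(f(0),\dots,f^{(2m-1)}(0))$. A trigonometric polynomial of degree at most $m$ with $\mathcal Jf=0$ is a multiple of $\sin^{2m}(\theta/2)$, whose mean is not zero. So $\mathcal J$ is an isomorphism from $\mathcal T$ onto $\R^{2m}$. By the inverse function theorem, for small $t>0$ there is $q(t)$ such that
\[
\mathcal J\psi''_{B_{q(t)}}=t\,\mathcal JT,\qquad t^{-1}\psi''_{B_{q(t)}}\to T\quad\text{in every $C^r$-norm as }t\to0 .
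\]
The first relation shows that $\psi''_{B_{q(t)}}$ has a zero of multiplicity $N-2$ at $0$. The second one and \eqref{eq:type} show that, for small $t$, it has no zero of higher multiplicity. Since $T$ has degree $m$, we also have $q_m(t)\ne0$ for small $t$. Thus $B_{q(t)}(0)\ne0$ and $N(B_{q(t)})=N$.

Finally, zeros at the origin do not affect $N(B)$, and $N\le2m+1$ is equivalent to $m\ge\lfloor N/2\rfloor$. \qed

\end{document}
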